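\documentclass[a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\parskip\smallskipamount
\numberwithin{equation}{section}

\newtheorem{Prop}{Proposition}[section]
\newtheorem{Thm}[Prop]{Theorem}
\newtheorem{Lemma}[Prop]{Lemma}

\newcommand{\Aa}{\mathbb A}
\newcommand{\Pp}{\mathbb P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cO}{\mathcal O}
\newcommand{\cT}{\mathcal T}
\newcommand{\cV}{\mathcal V}
\newcommand{\cY}{\mathcal Y}
\newcommand{\fS}{\mathfrak S}
\newcommand{\cEnd}{\mathcal End}
\newcommand{\cHom}{\mathcal Hom}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\thick}{thick}
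\DeclareMathOperator{\add}{add}

\begin{document}
\title{Tilting Bundles on Smooth Hilbert Schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a smooth projective variety with a tilting bundle, in
characteristic zero. We show that every smooth Hilbert scheme of points
on $X$ has a tilting bundle as well. As a consequence, every smooth
Hilbert scheme of subschemes of a projective space has a tilting bundle.
The main case is the Hilbert scheme of three points on a variety of
arbitrary dimension. Here we find Schur functors of a tautological
bundle that form a tilting bundle locally over the symmetric product.
Their sheaf of endomorphisms has a chain of stratifying idempotents,
whose layers are the quotient stack $[X^3/\fS_3]$ and copies of
$X\times X$ and of $X$. Universal extensions then assemble the tilting
bundles on the layers into one on the Hilbert scheme.
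\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{Sintro}

A tilting bundle identifies the derived category of a projective variety
with that of a finite dimensional algebra. The classical examples are due
to Beilinson \cite{Be} for projective spaces and to Kapranov \cite{Ka} for
Grassmannians and quadrics. Hille and Perling \cite{HP} obtained tilting
bundles on all rational surfaces. Most further examples come from
operations that preserve the existence of a tilting bundle. Products and
Grassmann bundles are such operations, and Bakhtary \cite{Ba} recently
added blow-ups along smooth centres that have a tilting bundle.

In this note we consider the passage from a smooth projective variety $X$
of dimension $d$ to its Hilbert scheme $X^{[n]}$ of $n$ points. This scheme
is smooth precisely when $d\le 2$ or $n\le 3$, see \cite{Fo,Ch}. For
surfaces, the theorems of Bridgeland--King--Reid \cite{BKR} and Haiman
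\cite{Hai} identify its derived category with the $\fS_n$--equivariant
derived category of $X^n$, and tilting bundles can be transported along this
equivalence. For $d\ge 3$ the derived category of $X^{[n]}$ is larger than
the equivariant one. Krug, Ploog and Sosna \cite{KPS} found a
semi-orthogonal decomposition for $n=2$, and Nikolov \cite{Ni} constructed
a semi-orthogonal sequence of copies of $\cD^b(X)$ for $n=3$. To our
knowledge it has remained open whether these Hilbert schemes inherit a
tilting bundle from $X$, even for three points in a projective space of
arbitrary dimension. We show that they do.

We work over an algebraically closed field $k$ of characteristic zero. For
an object $T$ of a triangulated category, $\thick(T)$ denotes the smallest
triangulated subcategory that contains $T$ and is closed under direct
summands. A vector bundle $T$ on a smooth variety $M$ is a {\sl tilting
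bundle} if $\Ext^q(T,T)=0$ for $q>0$ and $\thick(T)$ is the whole bounded
derived category $\cD^b(M)$ of coherent sheaves.

\begin{Thm}\label{Tmain}
Let $X$ be a smooth projective variety with a tilting bundle. If $X^{[n]}$
is smooth, then it has a tilting bundle. In particular, $X^{[2]}$ and
$X^{[3]}$ have tilting bundles, whatever the dimension of $X$.
\end{Thm}

Skjelnes and Smith \cite{SS} have determined the polynomials $p$ for which
the Hilbert scheme $\Hilb^p(\Pp^m)$ is smooth. One of their families is
governed by $(\Pp^m)^{[3]}$, and the others can be reached by known
constructions. So Theorem \ref{Tmain} also answers the existence question
for these varieties.

\begin{Thm}\label{Tproj}
Every non-empty smooth Hilbert scheme $\Hilb^p(\Pp^m)$ has a tilting bundle.
\end{Thm}

The proof of Theorem \ref{Tmain} has a local and a global step. The local
step produces a bundle on $X^{[n]}$ that is tilting over small affine open
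subsets of the symmetric product $X^{(n)}$, and it describes the sheaf of
endomorphisms of this bundle. It needs no tilting bundle on $X$. The global
step has nothing to do with Hilbert schemes, so we state it in general.

Let $\cA$ be a coherent sheaf of algebras on a projective variety $S$, and
let $\cD^b(\cA)$ be the bounded derived category of coherent right
$\cA$--modules. A {\sl tilting bundle over $\cA$} is a coherent, locally
projective module $T$ with $\Ext^q_{\cA}(T,T)=0$ for $q>0$ and
$\thick(T)=\cD^b(\cA)$. As in \cite{CPS}, an idempotent $e\in\Gamma(S,\cA)$
is {\sl stratifying} if multiplication induces an isomorphism
$$
\cA e\otimes^L_{e\cA e}e\cA\longrightarrow \cA e\cA .
$$
Given a morphism $\rho\colon M\to S$, we say that a vector bundle on $M$ is
{\sl tilting over $S$} if it is a tilting bundle on $\rho^{-1}(S')$ for all
members $S'$ of some affine open cover of $S$.

\begin{Thm}\label{Tglue}
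Let $\rho\colon M\to S$ be a morphism of projective varieties with $M$
smooth, and let $E=E_0\oplus\dots\oplus E_r$ be tilting over $S$. Put
$\cA_i=\rho_*\cEnd(E_0\oplus\dots\oplus E_i)$, and for $i\ge1$ let
$e_i\in\Gamma(S,\cA_i)$ be the projection to $E_0\oplus\dots\oplus E_{i-1}$.
Assume that all $e_i$ are stratifying, and that there are tilting bundles
over $\cA_0$ and over all $\cA_i/\cA_ie_i\cA_i$. Then $M$ has a tilting
bundle.
\end{Thm}

Both steps build on known techniques. In the local step we use weight
estimates as in the quantization theorem of Teleman \cite{Te} and in
\cite{HL}. We also use direct images of Koszul complexes \cite{We} to lower
weights, in the manner of \v Spenko and Van den Bergh \cite{SV}. In the
global step we remove extension groups by universal extensions. For $\Ext^1$
this is the method of \cite{DR} and \cite{HP}, and for higher groups it is
the gluing of silting objects in \cite{AI,LVY}. Bakhtary
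\cite[Theorem 3.1]{Ba} gave a criterion, in terms of derived fibres, for
such a glued object to be a vector bundle. Our test against modules of
finite length is an analogue for sheaves of algebras. Chains of idempotents
were used to construct tilting objects on non-commutative curves by Burban,
Drozd and Gavran \cite{BDG}. The case $n=2$ of Theorem \ref{Tmain} is close
to what one gets by combining \cite{KPS} with \cite{Ba}; the substantial new
case is $n=3$.

{\em Outline.}
In Section \ref{Saffine} we compute with tautological bundles on the Hilbert
schemes of two and three points in affine space. Section \ref{Sglobal}
carries the results over to any smooth variety. Section \ref{Spair} is
independent of these two sections and treats the universal extension for one
stratifying idempotent. In Section \ref{Schain} we iterate it and prove
Theorem \ref{Tglue} and Theorem \ref{Tmain}. Section \ref{Sproj} contains
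the proof of Theorem \ref{Tproj}.

\section{Tautological bundles for points in affine space}\label{Saffine}

Let $X$ be a smooth quasi-projective variety of dimension $d\ge2$, and let
$n$ be $2$ or $3$. The direct image of the structure sheaf of the universal
subscheme is a bundle of algebras of rank $n$ on $X^{[n]}$. It splits as
$\cO\oplus\cV$, where $\cV$ is the kernel of the trace. We put $\cF=\cV^*$.
The Hilbert--Chow morphism is denoted by $\rho\colon X^{[n]}\to X^{(n)}$. In
this section $X=\Aa^d$ and $M=X^{[n]}$. We first treat $n=3$, and return to
$n=2$ at the end.

{\sc Definition.}
For integers $a\ge b$ put
$E_{(a,b)}=\Sym^{a-b}\cF\otimes(\det\cF)^{b}$. We consider the set
$$
\Lambda=\{(a,b)\mid d-1\ge a\ge b\ge0\}
$$
with the lexicographic order. Its first three elements form the set
$\Lambda_0=\{(0,0),(1,0),(1,1)\}$.

To compute with these bundles we write $M$ as a quotient. Let $V$ be a vector
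space with basis $v_1,v_2$, and put $G=GL(V)$ and $F=V^*$. Consider the
commutative associative algebra structures on $k\oplus V$ with unit $1$ for
which $V$ is the kernel of the trace. By Miranda's description of triple
covers \cite{Mi} they correspond bijectively, also in families, to cubic
forms $\phi\colon V\to\Lambda^2V$. The form is
$\phi(v)=v\wedge\overline{v^2}$, where the bar is the projection to $V$. The
algebra is reduced precisely when the discriminant $\delta(\phi)$ is not
zero. Now let
$$
W=(\Sym^3F\otimes\Lambda^2V)\oplus(k\oplus V)^d .
$$
A point of $W$ is an algebra together with $d$ elements $c_i+x_i$, where
$c_i\in k$ and $x_i\in V$. These generate the algebra precisely when the
$x_i$ span $V$, or span a line on which $\phi$ does not vanish. The open set
$W^\circ$ defined by this condition is the frame bundle of $\cV$. Thus
$M=W^\circ/G$, and coherent sheaves on $M$ are equivariant coherent sheaves
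on $W^\circ$. The bundle $E_\lambda$ is the restriction of
$\cO_W\otimes\Sigma^\lambda$, where
$\Sigma^{(a,b)}=\Sym^{a-b}F\otimes(\det F)^b$.

Let $B\subset G$ be the stabilizer of the line $kv_1$ and $D\subset B$ the
diagonal torus. We label the weights so that $v_1^*$ and $v_2^*$ have the
weights $(1,0)$ and $(0,1)$. Write $x_i=y_iv_1+z_iv_2$ and
$$
\phi(sv_1+tv_2)=(\phi_0s^3+\phi_1s^2t+\phi_2st^2+\phi_3t^3)\,v_1\wedge v_2 .
$$
Then the coordinate functions on $W$ have the following weights.
\begin{equation}\label{Eweights}
\begin{array}{ccccccc}
c_i&y_i&z_i&\phi_0&\phi_1&\phi_2&\phi_3\\ \hline
(0,0)&(1,0)&(0,1)&(-2,1)&(-1,0)&(0,-1)&(1,-2)
\end{array}
\end{equation}
A weight $(p,q)$ defines a line bundle $L(p,q)$ of degree $p-q$ on
$G/B=\Pp^1$, with
\begin{equation}\label{EBott}
R\Gamma(L(p,q))=
\begin{cases}
\Sigma^{(p,q)}&\text{if }q\le p,\\
0&\text{if }q=p+1,\\
\Sigma^{(q-1,p+1)}[-1]&\text{if }q\ge p+2.
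\end{cases}
\end{equation}

\begin{Lemma}\label{Lvanish}
For $\lambda,\mu\in\Lambda$ we have $\Ext^q_M(E_\lambda,E_\mu)=0$ for $q>0$,
and
$$
\Hom_M(E_\lambda,E_\mu)=\big(k[W]\otimes\Hom(\Sigma^\lambda,\Sigma^\mu)\big)^G .
$$
\end{Lemma}

{\sc Proof.}
Put $H=\Hom(\Sigma^\lambda,\Sigma^\mu)$. Both coordinates of any weight of
$H$ are at most $d-1$. The complement of $W^\circ$ is the union of
$Z_1=\{x=0\}$ and of the smooth closed subvariety
$$
Z_2=G\times^BY',\qquad Y'=\{z=0,\ \phi_0=0,\ y\ne0\},
$$
of $W\setminus Z_1$. Their codimensions are $2d$ and $d$. It suffices to show
that the local cohomology of $\cO\otimes H$ along $Z_1$ and along $Z_2$ has no
$G$--invariants. Along a smooth subvariety with normal bundle $N$, the only
non-zero local cohomology sheaf of $\cO$ has an increasing filtration with
quotients $N_j=\det N\otimes\Sym^jN$, $j\ge0$. So we have to show that
$H^*(Z_i,N_j\otimes H)^G=0$.

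For the affine space $Z_1$ we look at the sum $p+q$ of the two coordinates of
a weight. It is at most $0$ on $k[Z_1]$, equal to $-2d-j$ on the generators
of $N_j$, and at most $2d-2$ on $H$. Hence there are no invariants.

For $Z_2$ we look at the second coordinate $q$. We cover $Y'$ by the
$D$--stable affine open sets $\{y_i\ne0\}$. By \eqref{Eweights}, the weights
of functions on these sets and on their intersections satisfy $q\le0$. The
bundle $N|_{Y'}$ has rank $d$ and is a quotient of the normal bundle of $Y'$
in $W$. The latter is free on generators dual to the $z_i$ and $\phi_0$, and
these have $q=-1$. The \v Cech complex now shows that all weights of the
$B$--modules $H^*(Y',N_j\otimes H)$ satisfy $q\le-d+(d-1)<0$. By
\eqref{EBott}, only $L(0,0)$ and $L(-1,1)$ have invariant cohomology. So the
Leray spectral sequence for $Z_2\to G/B$ gives the claim.
\hfill$\Box$
\medskip

Relations between the bundles $E_\lambda$ come from the following complexes.
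Let $Y\subset W$ be a $B$--stable linear subspace, defined by the vanishing of
coordinates with weights $\beta_1,\dots,\beta_l$. Then
$\widetilde Y=G\times^BY$ is a subbundle of $G/B\times W$. We denote by
$K_Y(\chi)$ the derived direct image of $\cO_{\widetilde Y}\otimes L(\chi)$ on
$W$. The terms of the Koszul resolution of $\cO_{\widetilde Y}$ are filtered
by the line bundles $L(\beta_I)$, where $\beta_I=\sum_{i\in I}\beta_i$. So in
the equivariant derived category of $W$ there is a triangle
\begin{equation}\label{EKoszul}
K'\longrightarrow\cO_W\otimes R\Gamma(L(\chi))\longrightarrow K_Y(\chi)
\longrightarrow K'[1],
\end{equation}
in which $K'$ is an iterated extension of shifts of the objects
$\cO_W\otimes R\Gamma(L(\chi+\beta_I))$ with $I\ne\emptyset$.

\begin{Prop}\label{Plocaltilt}
The bundle $\bigoplus_{\lambda\in\Lambda}E_\lambda$ is a tilting bundle on $M$.
\end{Prop}

{\sc Proof.}
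Let $\cT$ be the thick subcategory generated by this bundle. By Lemma
\ref{Lvanish} it remains to show that $\cT=\cD^b(M)$. We take $Y=\{z=0\}$ and
write $K(p,q)$ for the restriction of $K_Y(p,q)$ to $W^\circ$.

Let $-1\le p\le d-1$ and $0\le i\le d$. By \eqref{EBott}, the complex
$R\Gamma(L(p,i))$ is zero or a shift of $\Sigma^\mu$ with $\mu\in\Lambda$. So
\eqref{EKoszul} shows that $K(p,0)\in\cT$ for $-1\le p\le d-1$.

On the part of $\widetilde Y$ over $W^\circ$, the vectors $x_i$ form a nowhere
vanishing section of $L(-1,0)^{\oplus d}$. Its Koszul complex expresses
$K(-2,0)$ in terms of $K(-1,0),\dots,K(d-2,0)$. Thus $K(-2,0)\in\cT$ too. On
the same open set, $\phi_0$ is a nowhere vanishing section of $L(2,-1)$. It
follows that
$$
K(a,-1)\simeq K(a-2,0)\in\cT\qquad\text{for }0\le a\le d-1 .
$$
In the triangle \eqref{EKoszul} for $\chi=(a,-1)$, the term $K'$ only involves
the weights $(a,i)$ with $0\le i\le d-1$. Hence $E_{(a,-1)}\in\cT$ for
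$0\le a\le d-1$.

The $x_i$ also form a nowhere vanishing section of $\cV^{\oplus d}$. We twist
its Koszul complex by $\det\cV$ and obtain a resolution of $E_{(-1,-1)}$ by
sums of bundles $E_{(i-1,j-1)}$ with $d\ge i\ge j\ge0$ and $i\ge1$. All of them
lie in $\cT$, so $E_{(-1,-1)}\in\cT$.

We have shown that $\cT\otimes\det\cV\subseteq\cT$. The line bundle $\det\cV$
is ample on $M$, because it is the Pl\"ucker bundle for the embedding of $M$
into a Grassmannian of quotients of polynomials of bounded degree. The
non-negative powers of an ample line bundle generate the bounded derived
category of a smooth quasi-projective variety \cite[Theorem 4]{Or}. Hence
$\cT=\cD^b(M)$.
\hfill$\Box$
\medskip

Next we study the endomorphism algebra, beginning with the first three summands.

\begin{Lemma}\label{Lpoles}
Let $\lambda,\mu\in\Lambda_0$. Every homomorphism $E_\lambda\to E_\mu$ on the
open set of reduced subschemes extends to $M$.
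\end{Lemma}

{\sc Proof.}
Again put $H=\Hom(\Sigma^\lambda,\Sigma^\mu)$. Since $W\setminus W^\circ$ has
codimension at least two, the homomorphism is an invariant element
$\sigma/\delta^j$ with $\sigma\in k[W]\otimes H$. Assume that $j\ge1$ and that
$\delta$ does not divide $\sigma$. The discriminant is an irreducible
semi-invariant of weight $(-2,-2)$, and its zero set is $G\cdot Y$ for
$Y=\{\phi_0=\phi_1=0\}$. So $\sigma|_Y$ is a non-zero element of
$k[Y]\otimes H$ of weight $(-2j,-2j)$. But the first coordinate of a weight is
at least $0$ on $k[Y]$ and at least $-1$ on $H$. This is a contradiction.
\hfill$\Box$
\medskip

We now add the remaining summands one at a time. Let $R$ be the coordinate ring
of $X^{(3)}$. Since $X^{(3)}$ is normal and $\rho$ is proper and birational,
Lemma \ref{Lvanish} gives $R=\Gamma(M,\cO)=k[W]^G$. The resulting map
$W\to X^{(3)}$ sends an algebra with $d$ elements to the cycle of their joint
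eigenvalues, because this is a morphism on $W$ that induces $\rho$ on $W^\circ$.

\begin{Prop}\label{Players}
Let $\lambda=(a,b)\in\Lambda$ with $a\ge2$. Put
$A=\End_M(\bigoplus_{\mu\le\lambda}E_\mu)$, where $\mu$ runs over $\Lambda$, and
let $e\in A$ be the projection to $\bigoplus_{\mu<\lambda}E_\mu$. Then $e$ is
stratifying. As an $R$--algebra, $A/AeA$ is the coordinate ring of
\begin{align*}
X\times X&\longrightarrow X^{(3)},\quad (x,x')\mapsto 2[x]+[x'],&&\text{if }b=0,\\
X&\longrightarrow X^{(3)},\quad x\mapsto3[x],&&\text{if }b\ge1 .
\end{align*}
\end{Prop}

{\sc Proof.}
We use the $B$--stable subspace
$$
Y=\{\phi_0=\phi_1=0\}\ \text{ if }b=0,\qquad
Y=\{\phi_0=\phi_1=\phi_2=0\}\ \text{ if }b\ge1,
$$
and the triangle $K'\to\cO_W\otimes\Sigma^\lambda\to K_Y(\lambda)$ from
\eqref{EKoszul}.

First we show that $K'$ only involves $\Sigma^\mu$ with $\mu\in\Lambda$ and
$\mu<\lambda$. Let $(p,q)=\lambda+\beta_I$ with $I\ne\emptyset$. By
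\eqref{Eweights} we have $-1\le p\le a$ and $0\le q\le b+1$. Moreover, $p=a$
implies $q=b-1$, and $q=b+1$ implies $p\le a-2$. If $q\le p$, then
$\mu=(p,q)$ is as claimed. If $q\ge p+2$, then $\mu=(q-1,p+1)$ has non-negative
coordinates and $q-1\le b\le a$. If $q-1=a$, then $b=a$ and $q=b+1$, so that
$p+1<b$. Thus $\mu<\lambda$ in all cases.

Next we determine the $\Sigma^\mu$--isotypic parts of
$R\Gamma(W,K_Y(\lambda))$ for $\mu\in\Lambda$ with $\mu\le\lambda$. This complex
is the cohomology of the bundle on $G/B$ associated with the $B$--module
$k[Y]\otimes k_\lambda$. Let $C\subset k[Y]$ be the subring of elements of weight
$(0,0)$. By \eqref{Eweights},
$$
C=k[c_1,\dots,c_d,\phi_2z_1,\dots,\phi_2z_d]\ \text{ if }b=0,\qquad
C=k[c_1,\dots,c_d]\ \text{ if }b\ge1 .
$$
The functions $z_i$ and $\phi_2$ on $Y$ are semi-invariant under $B$, so $B$ acts
trivially on $C$. Let $(p,q)$ be a weight of $(k[Y]/C)\otimes k_\lambda$. Then
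$p\ge a$ and $(p,q)\ne\lambda$. If $q\ge p+2$, then $q-1>a$. So by \eqref{EBott}
this weight can contribute some $\Sigma^\mu$ with $\mu\le\lambda$ in $\Lambda$
only if $p=a$ and $0\le q<b$. For $b=0$ there is no such $q$. For $b\ge1$, the
condition $p=a$ singles out the monomials in the $c_i$ and $z_i$, and these give
$q\ge b$. Only the submodule $C\otimes k_\lambda$ remains, and we obtain
\begin{equation}\label{Eorth}
\Hom_G\big(\Sigma^\mu,R\Gamma(W,K_Y(\lambda))\big)=
\begin{cases}0&\text{if }\mu<\lambda,\\ C&\text{if }\mu=\lambda.\end{cases}
\end{equation}
Here $C$ sits in degree zero, and $1\in C$ is the map
$\cO_W\otimes\Sigma^\lambda\to K_Y(\lambda)$ of our triangle.

By Lemma \ref{Lvanish}, $A$ is the algebra of equivariant endomorphisms of
$\bigoplus_{\mu\le\lambda}\cO_W\otimes\Sigma^\mu$. Taking equivariant
homomorphisms from this sheaf is an exact functor to right $A$--modules. It turns
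our triangle into a triangle
$$
K''\longrightarrow(1-e)A\longrightarrow\Delta\longrightarrow K''[1]
$$
with $K''\in\thick(eA)$. By \eqref{Eorth}, $\Delta$ is a module with $\Delta e=0$.
Therefore
$$
K''\simeq K''e\otimes^L_{eAe}eA\simeq(1-e)Ae\otimes^L_{eAe}eA ,
$$
and the first map in the triangle is multiplication. After adding the summand $eA$
we see that the cone of $Ae\otimes^L_{eAe}eA\to A$ is the module $\Delta$. Hence
$e$ is stratifying and $\Delta=A/AeA$.

The elements of $C$ are $G$--invariant functions on $\widetilde Y$, so they act on
$K_Y(\lambda)$ and on $\Delta$. We get a homomorphism of $R$--algebras
$C\to\End_A(\Delta)=A/AeA$, which is bijective by \eqref{Eorth}.

It remains to identify the map $\Spec C\to X^{(3)}$. For this we may restrict to
the points of $Y$ with $y=0$ and $\phi_3=0$. With $u=\phi_2/3$, the algebra at
such a point is given by
$$
v_1^2=0,\qquad v_1v_2=-uv_1,\qquad v_2^2=uv_2+2u^2 .
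$$
So $v_2$ has the eigenvalues $-u,-u,2u$, and the associated cycle is
$2[c-uz]+[c+2uz]$. For $b=0$ the functions $c_i-uz_i$ and $c_i+2uz_i$ are
coordinates on $\Spec C$. For $b\ge1$ we have $u=0$.
\hfill$\Box$
\medskip

For two points the same arguments become much shorter.

\begin{Prop}\label{Ptwo}
Let $n=2$, so that $\cF$ is a line bundle.\\
a) The bundle $\bigoplus_{a=0}^{d-1}\cF^a$ is a tilting bundle on $M$.\\
b) Every endomorphism of $\cO\oplus\cF$ on the open set of reduced subschemes
extends to $M$.\\
c) Let $2\le a\le d-1$ and $A=\End_M(\bigoplus_{i=0}^a\cF^i)$. The projection $e$
to $\bigoplus_{i<a}\cF^i$ is stratifying, and $A/AeA$ is the coordinate ring of
the diagonal $X\subset X^{(2)}$.
\end{Prop}

{\sc Proof.}
Now $V=kv$, the algebra is given by $v^2=\phi\in k$, and the $d$ elements are
$c_i+y_iv$. The coordinates $c_i,y_i,\phi$ on $W$ have the weights $0,1,-2$ for
$G=\mathbb G_m$, and $W^\circ=\{y\ne0\}$.

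The local cohomology of $\cO_W$ along $\{y=0\}$ has weights at most $-d$. This
gives the analogue of Lemma \ref{Lvanish}. The Koszul complex of $y$ shows that
the thick subcategory generated by $\cO,\dots,\cF^{d-1}$ is stable under the twist
by the ample line bundle $\cV$. This proves a).

An endomorphism of $\cO\oplus\cF$ with a pole of order $j\ge1$ along $\phi=0$
would give a non-zero element of weight $-2j$ in $k[c,y]\otimes\End(k\oplus F)$.
All weights of this space are at least $-1$, which proves b).

For c) we use the exact sequence
$$
0\longrightarrow k[W]\otimes F^{a-2}\stackrel{\phi}{\longrightarrow}
k[W]\otimes F^a\longrightarrow k[c,y]\otimes F^a\longrightarrow0 .
$$
Its last term has no weights less than $a$, and its part of weight $a$ is $k[c]$.
This replaces \eqref{Eorth}, and we conclude as in Proposition \ref{Players}.
\hfill$\Box$

\section{Tautological bundles for points on a smooth variety}\label{Sglobal}

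In this section $X$ is a smooth projective variety of dimension $d\ge2$, and $n$ is
$2$ or $3$. We write $M=X^{[n]}$ and $S=X^{(n)}$, and $\pi\colon X^n\to S$ is the
quotient map. The aim is to verify the local assumptions of Theorem \ref{Tglue}.

{\sc Definition.}
For $n=2$ let $E_0=\cO\oplus\cF$, and let $E_1,\dots,E_r$ be the bundles
$\cF^2,\dots,\cF^{d-1}$. For $n=3$ let $E_0=\cO\oplus\cF\oplus\det\cF$, and let
$E_1,\dots,E_r$ be the bundles $E_\lambda$ with
$\lambda\in\Lambda\setminus\Lambda_0$, in increasing order. We define $\cA_i$ and
$e_i$ as in Theorem \ref{Tglue}.

\begin{Thm}\label{Tlocal}
a) The bundle $E_0\oplus\dots\oplus E_r$ is tilting over $S$.\\
b) The category of coherent $\cA_0$--modules is equivalent to the category of
$\fS_n$--equivariant coherent sheaves on $X^n$. Locally projective modules
correspond to equivariant vector bundles.\\
c) For $i\ge1$ the idempotent $e_i$ is stratifying, and
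$\cA_i/\cA_ie_i\cA_i\simeq\nu_*\cO_Z$ for a finite morphism $\nu\colon Z\to S$.
Here $Z=X\times X$ if $n=3$ and $E_i=E_{(a,0)}$, and $Z=X$ otherwise.
\end{Thm}

{\sc Proof.}
Fix a cycle in $S$. There are an affine open set $X'\subset X$ containing its
support and an \'etale map $g\colon X'\to\Aa^d$ that is injective on this support.
The cycles in $X'$ on whose support $g$ is injective form an open set. Let $S'$ be
an affine neighbourhood of our cycle in this set. Over $S'$ the map $g^n$ preserves
the stabilizers in $\fS_n$, so $S'\to(\Aa^d)^{(n)}$ is \'etale. Moreover, $g$ maps
each subscheme in $\rho^{-1}(S')$ isomorphically to its image, and this defines an
\'etale map to $(\Aa^d)^{[n]}$. The induced map
$$
\rho^{-1}(S')\longrightarrow S'\times_{(\Aa^d)^{(n)}}(\Aa^d)^{[n]}
$$
is \'etale and bijective, hence an isomorphism. It identifies the bundles $\cV$.
Thus over $S'$ all our data arise from those of Section \ref{Saffine} by an affine
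\'etale base change.

The vanishing of higher extension groups is preserved by flat base change, and the
pull back of a generator along an affine morphism is a generator. So a) follows from
Proposition \ref{Plocaltilt} and Proposition \ref{Ptwo}.

For b) let $j\colon S^\circ\to S$ be the open set of reduced cycles, and let $\Theta$
be the sum of the irreducible representations of $\fS_n$. Over $S^\circ$ the map
$\rho$ is an isomorphism and $\pi$ is a principal bundle. There $\cV$ is associated
with the standard representation of dimension $n-1$, so $E_0$ is associated with
$\Theta$. Hence $\cA_0$ and
$$
\cA_0'=\big(\pi_*\cO_{X^n}\otimes\End(\Theta)\big)^{\fS_n}
$$
are isomorphic over $S^\circ$. We have $\cA_0=j_*j^*\cA_0$ by Lemma \ref{Lpoles},
Proposition \ref{Ptwo} and flat base change. We also have $\cA_0'=j_*j^*\cA_0'$,
since the diagonals in $X^n$ have codimension $d\ge2$. So $\cA_0\simeq\cA_0'$. Over
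each affine open subset of $S$, the projective equivariant coherent sheaves are the
equivariant vector bundles, and $\cO\otimes\Theta$ is a projective generator. So
$\cG\mapsto(\pi_*\cG\otimes\Theta^*)^{\fS_n}$ is the required equivalence.

To be stratifying is a local property, and it is preserved by flat base change. So
$e_i$ is stratifying by Proposition \ref{Players} and Proposition \ref{Ptwo}. The maps
$x\mapsto n[x]$ and $(x,x')\mapsto2[x]+[x']$ are finite and injective with smooth
source, both for $X$ and for $\Aa^d$. Hence they are the normalizations of their
images. These images correspond to each other under our base change, and
normalization commutes with \'etale base change. So $\cA_i/\cA_ie_i\cA_i$ is locally
isomorphic to the normalization of the relevant image in $S$. The local isomorphisms
are unique, so they glue. This proves c).
\hfill$\Box$
\medskip

{\sc Remark.}
For $n=3$ the layer $X\times X$ occurs $d-2$ times, and the layer $X$ occurs
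$\binom d2-1$ times. For $X=\Pp^3$ the Grothendieck groups of the layers have total
rank $40+16+2\cdot4=64$. This agrees with the number of torus fixed points in
$(\Pp^3)^{[3]}$.

\section{Universal extension for a stratifying idempotent}\label{Spair}

Let $\cA$ be a coherent sheaf of algebras on a projective variety $S$, and let $e$ be
a stratifying idempotent. We put $\cC=e\cA e$ and $\cB=\cA/\cA e\cA$, and we regard
$\cB$--modules as $\cA$--modules. Throughout this section $T$ is a tilting bundle over
$\cC$ and $N$ is a tilting bundle over $\cB$. The $\cA$--module
$$
P=T\otimes_{\cC}e\cA
$$
is locally projective, but in general $N$ is not locally projective over $\cA$. We will
see that it becomes so once its extensions with $P$ have been removed. All modules are
coherent, and a complex is called {\sl perfect} if it is locally quasi-isomorphic to a
bounded complex of locally projective modules.

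\begin{Lemma}\label{Lpair}
a) We have $\Ext^q_{\cA}(P,P)=0$ for $q>0$. For each $\cB$--module $L$ and all $q$,
$$
\Ext^q_{\cA}(P,L)=0\qquad\text{and}\qquad\Ext^q_{\cA}(N,L)=\Ext^q_{\cB}(N,L).
$$
b) For $K\in\cD^b(\cA)$ the complex $K'=Ke\otimes^L_{\cC}e\cA$ lies in $\thick(P)$, and
the cohomology sheaves of the cone of $K'\to K$ are $\cB$--modules.\\
c) The $\cA$--module $N$ is perfect, and $\thick(P\oplus N)=\cD^b(\cA)$.
\end{Lemma}

{\sc Proof.}
The functor $-\otimes^L_{\cC}e\cA$ is left adjoint to the exact functor $K\mapsto Ke$.
Thus
\begin{equation}\label{Eadj}
\Ext^q_{\cA}(P,K)=\Ext^q_{\cC}(T,Ke).
\end{equation}
Since $Pe=T$ and $Le=0$, the claims on $P$ in a) follow. As $e$ is stratifying, the local
form of the adjunction gives
$R\cHom_{\cA}(\cA e\cA,L)=R\cHom_{\cC}(\cA e,Le)=0$. Therefore $R\cHom_{\cA}(\cB,L)=L$.
Locally $N$ is a summand of a free $\cB$--module, so
$R\cHom_{\cA}(N,L)=\cHom_{\cB}(N,L)$. Taking cohomology on $S$ completes a).

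The complex $Ke$ lies in $\cD^b(\cC)=\thick(T)$, so $K'\in\thick(P)$. The map $K'\to K$
becomes an isomorphism after multiplication with $e$. This proves b).

For $K=\cA$ we find that $\cA e\cA$ is perfect. Hence $\cB$ and $N$ are perfect. Every
$\cB$--module lies in $\thick(N)$, since this already holds in $\cD^b(\cB)$. Together
with b) this gives c).
\hfill$\Box$
\medskip

{\sc Definition.}
Let $U$ be a perfect complex with $\Ext^{>0}(U,P)\ne0$. Let $q$ be maximal such that
$H=\Ext^q(U,P)$ is not zero. The {\sl universal extension} $U'$ of $U$ by $P$ is defined
by the triangle
$$
H^*\otimes P[q-1]\longrightarrow U'\longrightarrow U\longrightarrow H^*\otimes P[q],
$$
whose last map is the canonical one.

We apply $\Hom(-,P)$ to this triangle. The map $H\otimes\End(P)\to\Ext^q(U,P)$ is
surjective, and $P$ has no higher self-extensions. Hence $\Ext^i(U',P)=0$ for all
$i\ge q$. So, starting from $N$, finitely many universal extensions lead to a perfect
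complex $\overline N$ and a triangle
\begin{equation}\label{Ebar}
Q\longrightarrow\overline N\longrightarrow N\longrightarrow Q[1]
\qquad\text{with}\qquad\Ext^{>0}(\overline N,P)=0,
\end{equation}
where $Q$ is an iterated extension of objects $P[i]$ with $i\ge0$.

\begin{Prop}\label{Ppair}
The complex $\overline N$ is a locally projective module in degree zero, and
$P\oplus\overline N$ is a tilting bundle over $\cA$.
\end{Prop}

{\sc Proof.}
By \eqref{Ebar} and Lemma \ref{Lpair} c), $P\oplus\overline N$ generates $\cD^b(\cA)$. By
Lemma \ref{Lpair} a) we have $\Ext^{>0}(P,\overline N)=\Ext^{>0}(P,Q)=0$. The same lemma
gives
\begin{equation}\label{EB}
\Ext^q_{\cA}(\overline N,L)=\Ext^q_{\cB}(N,L)\qquad\text{for every $\cB$--module }L.
\end{equation}
In particular $\Ext^{>0}(\overline N,N)=0$. From \eqref{Ebar} we get
$\Ext^{>0}(\overline N,Q)=0$, and hence $\Ext^{>0}(\overline N,\overline N)=0$.

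It remains to prove the first assertion. Let $K$ be an $\cA$--module of finite length. We
claim that $\Ext^{>0}(\overline N,K)=0$. Consider the triangle $K'\to K\to K''$ from Lemma
\ref{Lpair} b).

Since $T$ is locally projective and $K'e=Ke$ has finite length, \eqref{Eadj} shows that
$\Ext^q(P,K')=0$ for $q\ne0$. As $P$ has no higher self-extensions, $\thick(P)$ is the
bounded homotopy category of $\add P$, that is, of the finitely generated projective
$\End(P)$--modules. Under this identification $K'$ is a projective resolution of a module.
So it is represented by a bounded complex over $\add P$ in degrees $\le0$, and
$\Ext^{>0}(\overline N,K')=0$ by \eqref{Ebar}.

The complex $K''$ is bounded and has cohomology only in degrees $\le0$. Its cohomology
sheaves are $\cB$--modules with support in the support of $K$, so they have finite length.
Since $N$ is locally projective over $\cB$, \eqref{EB} gives
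$\Ext^{>0}(\overline N,K'')=0$. This proves the claim.

Now let $s\in S$ be a closed point. The completion $\widehat\cA_s$ is semiperfect, so the
completed stalk of $\overline N$ is represented by a minimal bounded complex $U^\bullet$ of
projective modules. By \eqref{Ebar}, $\overline N$ has no cohomology in positive degrees, so
$U^q=0$ for $q>0$. For a simple module $K$ at $s$, minimality gives
$\Hom(U^{-q},K)=\Ext^q(\overline N,K)$, which vanishes for $q>0$ by the claim. Hence
$U^{-q}=0$ for $q>0$ as well. Thus all completed stalks of $\overline N$ are projective
modules in degree zero, and $\overline N$ is a locally projective module.
\hfill$\Box$

\section{Tilting bundles on Hilbert schemes of points}\label{Schain}

We now apply Proposition \ref{Ppair} along a chain of idempotents and transport the result
to $M$.

{\sc Proof.} (of Theorem \ref{Tglue})
We have $e_i\cA_ie_i=\cA_{i-1}$. By Proposition \ref{Ppair} and induction on $i$, there is a
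tilting bundle $T$ over $\cA=\cA_r=\rho_*\cEnd(E)$. Consider the functor
$$
\Phi(K)=\rho^{-1}K\otimes^L_{\rho^{-1}\cA}E .
$$
Locally over $S$, the object $\Phi(T)$ is a summand of a sum of copies of $E$. So it is a
vector bundle. The natural map $\cEnd_{\cA}(T)\to R\rho_*\cEnd(\Phi(T))$ is an isomorphism:
this is a local question, and for $T=\cA$ it holds because $E$ is tilting over $S$. Therefore
$\Ext^q_M(\Phi(T),\Phi(T))=\Ext^q_{\cA}(T,T)=0$ for $q>0$.

Let $\cO_S(1)$ be ample. Since $\thick(T)$ contains all twists of $\cA$, the category
$\thick(\Phi(T))$ contains all bundles $E\otimes\rho^*\cO_S(l)$. Suppose that a complex $K$
of quasi-coherent sheaves on $M$ receives no maps from the shifts of these bundles. Then
$R\rho_*(E^*\otimes K)=0$. As $E$ is tilting over $S$, this implies $K=0$. So these bundles
are compact generators, and by \cite{Ne} they generate $\cD^b(M)$ as a thick subcategory.
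Hence $\Phi(T)$ is a tilting bundle.
\hfill$\Box$
\medskip

For the first layer we need the following well-known observation.

\begin{Lemma}\label{Lsym}
Let $T$ be a tilting bundle on a smooth projective variety $X$. Then $T^{\boxtimes n}$ is a
tilting bundle on $X^n$, and the induced equivariant bundle
$\bigoplus_{\sigma\in\fS_n}\sigma^*T^{\boxtimes n}$ is a tilting bundle on $[X^n/\fS_n]$.
\end{Lemma}

{\sc Proof.}
An exterior product of generators is a generator, so the first claim follows from the
K\"unneth formula. Induction is left adjoint to the forgetful functor, and
$\sigma^*T^{\boxtimes n}\simeq T^{\boxtimes n}$. So the induced bundle has no higher
self-extensions. It generates, because in characteristic zero every equivariant complex is a
summand of the complex induced from it.
\hfill$\Box$
\medskip

{\sc Proof.} (of Theorem \ref{Tmain})
Let $T$ be a tilting bundle on $X$. We may assume that $d\ge1$ and $n\ge2$.

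Let $d=1$. Since $\cO_X$ is a summand of $\cEnd(T)$, we have $H^1(X,\cO_X)=0$. So $X=\Pp^1$
and $X^{[n]}=\Pp^n$.

Let $d=2$, and let $I\subset X^{[n]}\times X^n$ be the isospectral Hilbert scheme, with
projections $f$ to $X^{[n]}$ and $g$ to $X^n$. By \cite{Hai,BKR}, $f$ is finite and flat, and
$\cO_I$ is the kernel of an equivalence between $\cD^b(X^{[n]})$ and $\cD^b([X^n/\fS_n])$. Read
in the other direction, this kernel gives the equivalence $\cG\mapsto(f_*Lg^*\cG)^{\fS_n}$. It
sends vector bundles to vector bundles, so we can apply it to the bundle of Lemma \ref{Lsym}.

Finally let $d\ge3$, so that $n$ is $2$ or $3$. We apply Theorem \ref{Tglue} to the
Hilbert--Chow morphism and the bundles of Theorem \ref{Tlocal}. A tilting bundle over $\cA_0$
is provided by Lemma \ref{Lsym}. For a finite morphism $\nu\colon Z\to S$, a tilting bundle over
$\nu_*\cO_Z$ is the same as a tilting bundle on $Z$. So for the other layers we can take $T$ or
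$T\boxtimes T$.
\hfill$\Box$

\section{Smooth Hilbert schemes of projective spaces}\label{Sproj}

In this section we combine Theorem \ref{Tmain} with two known constructions.

The first concerns a Grassmann bundle $f\colon Y'\to Y$ over a smooth projective variety with a
tilting bundle $T$. Let $K_1,\dots,K_l$ be Kapranov's bundles \cite{Ka} on $Y'$, ordered so that
they form a full strong exceptional sequence on each fibre. If $L$ is a sufficiently ample line
bundle on $Y$, then $\bigoplus_if^*(T\otimes L^i)\otimes K_i$ is a tilting bundle on $Y'$ by Serre
vanishing. In particular, every {\sl Grassmann tower}, that is, every variety obtained from a point
by iterated Grassmann bundles, has a tilting bundle.

The second is Bakhtary's theorem \cite[Theorem 1.1]{Ba}. If a smooth projective variety and a smooth
connected closed subvariety of codimension at least two both have tilting bundles, then so does the
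blow-up.

We also recall the part of the classification that we need. If $\Hilb^p(\Pp^m)$ has more than one
point, then
$$
p(t)=\sum_{i=1}^l\binom{t+\kappa_i-i}{\kappa_i-1}
$$
for a unique partition $\kappa=(\kappa_1\ge\dots\ge\kappa_l\ge1)$ with $\kappa_1\le m$. We denote
this Hilbert scheme by $H_\kappa$. Write $\kappa=(m^a,\kappa')$, where all parts of $\kappa'$ are less
than $m$. Splitting off the divisorial part of a subscheme \cite{Fo} gives
$$
H_\kappa\simeq|\cO_{\Pp^m}(a)|\times H_{\kappa'},
$$
where $H_{\emptyset}$ is a point. By \cite[Theorem A]{SS}, a smooth $H_\kappa$ falls into one of the
following cases.
\begin{enumerate}
\item[(i)] All parts of $\kappa'$ are at least $2$. Then $H_{\kappa'}$ is the variety of residual flags
of \cite{SS}, which is a Grassmann tower.
\item[(ii)] $\kappa'=(1^n)$ with $m=2$ or $n\le3$. Then $H_{\kappa'}=(\Pp^m)^{[n]}$.
\item[(iii)] $\kappa'=(h^s,1)$ with $2\le h<m$ and $s\ge1$.
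\end{enumerate}
Not every partition in (iii) gives a smooth scheme, but the precise conditions play no role here.

{\sc Proof.} (of Theorem \ref{Tproj})
It suffices to find a tilting bundle on $H_{\kappa'}$. In case (i) we use Kapranov's construction, and in
case (ii) we use Theorem \ref{Tmain}.

In case (iii) put $H=H_{(h^s)}$. This scheme belongs to case (i) and parametrizes the hypersurfaces of
degree $s$ in $h$--planes. For $s=1$ it is a Grassmannian, and for $s\ge2$ it is a projective bundle over
the Grassmannian of $h$--planes. Accordingly, the universal family $\cY\subset H\times\Pp^m$ is a flag
variety or a projective bundle over one. Its codimension is $m-h+1\ge2$. By Bakhtary's theorem, the
blow-up $\widetilde H$ of $H\times\Pp^m$ along $\cY$ has a tilting bundle. We show that
$\widetilde H\simeq H_{\kappa'}$.

Since $\cY$ is smooth, $\widetilde H$ is the projectivization of its ideal sheaf, and this sheaf is flat
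over $H$. So $\widetilde H$ parametrizes the triples consisting of $Y\in H$, a point $x\in\Pp^m$ and a
surjection $\mathcal I_Y\to k(x)$ up to scalars. Taking the kernel defines a morphism
$\widetilde H\to H_{\kappa'}$. It is injective: $Y$ has no associated points of dimension zero, so it is
recovered by dividing the structure sheaf of the new subscheme by its largest subsheaf of finite length.
Near a disjoint union $Y\sqcup\{x\}$, the scheme $H_{\kappa'}$ is \'etale locally isomorphic to
$H\times\Pp^m$. As $H_{\kappa'}$ is smooth and connected \cite{Har}, it is irreducible of the same
dimension as $\widetilde H$. So our morphism is a bijection between smooth projective varieties in
characteristic zero, and hence an isomorphism.
\hfill$\Box$

\begin{thebibliography}{BDG}

\bibitem[AI]{AI} T.~Aihara, O.~Iyama, {\em Silting mutation in triangulated categories},
J. London Math. Soc. 85 (2012).

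\bibitem[Ba]{Ba} P.~Bakhtary, {\em Tilting bundles on blowups along smooth centers},
arXiv:2612.43269.

\bibitem[Be]{Be} A.~Beilinson, {\em Coherent sheaves on $\Pp^n$ and problems of linear algebra},
Funct. Anal. Appl. 12 (1978).

\bibitem[BKR]{BKR} T.~Bridgeland, A.~King, M.~Reid, {\em The McKay correspondence as an equivalence of
derived categories}, J. Amer. Math. Soc. 14 (2001).

\bibitem[BDG]{BDG} I.~Burban, Yu.~Drozd, V.~Gavran, {\em Minors and resolutions of non-commutative
schemes}, Eur. J. Math. 3 (2017).

\bibitem[Ch]{Ch} J.~Cheah, {\em Cellular decompositions for nested Hilbert schemes of points},
Pacific J. Math. 183 (1998).

\bibitem[CPS]{CPS} E.~Cline, B.~Parshall, L.~Scott, {\em Stratifying endomorphism algebras},
Mem. Amer. Math. Soc. 124 (1996), no.~591.

\bibitem[DR]{DR} V.~Dlab, C.~M.~Ringel, {\em The module theoretical approach to quasi-hereditary
algebras}, in: Representations of algebras and related topics, London Math. Soc. Lecture Note Ser. 168
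(1992).

\bibitem[Fo]{Fo} J.~Fogarty, {\em Algebraic families on an algebraic surface},
Amer. J. Math. 90 (1968).

\bibitem[Hai]{Hai} M.~Haiman, {\em Hilbert schemes, polygraphs and the Macdonald positivity conjecture},
J. Amer. Math. Soc. 14 (2001).

\bibitem[HL]{HL} D.~Halpern-Leistner, {\em The derived category of a GIT quotient},
J. Amer. Math. Soc. 28 (2015).

\bibitem[Har]{Har} R.~Hartshorne, {\em Connectedness of the Hilbert scheme},
Publ. Math. IH\'ES 29 (1966).

\bibitem[HP]{HP} L.~Hille, M.~Perling, {\em Tilting bundles on rational surfaces and quasi-hereditary
algebras}, Ann. Inst. Fourier 64 (2014).

\bibitem[Ka]{Ka} M.~Kapranov, {\em On the derived categories of coherent sheaves on some homogeneous
spaces}, Invent. Math. 92 (1988).

\bibitem[KPS]{KPS} A.~Krug, D.~Ploog, P.~Sosna, {\em Derived categories of resolutions of cyclic quotient
singularities}, Q. J. Math. 69 (2018).

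\bibitem[LVY]{LVY} Q.~Liu, J.~Vit\'oria, D.~Yang, {\em Gluing silting objects},
Nagoya Math. J. 216 (2014).

\bibitem[Mi]{Mi} R.~Miranda, {\em Triple covers in algebraic geometry}, Amer. J. Math. 107 (1985).

\bibitem[Ne]{Ne} A.~Neeman, {\em The connection between the $K$-theory localization theorem of Thomason,
Trobaugh and Yao and the smashing subcategories of Bousfield and Ravenel},
Ann. Sci. \'Ecole Norm. Sup. 25 (1992).

\bibitem[Ni]{Ni} E.~Nikolov, {\em A semi-orthogonal sequence in the derived category of the Hilbert scheme
of three points}, preprint (2024).

\bibitem[Or]{Or} D.~Orlov, {\em Remarks on generators and dimensions of triangulated categories},
Mosc. Math. J. 9 (2009).

\bibitem[SS]{SS} R.~Skjelnes, G.~G.~Smith, {\em Smooth Hilbert schemes: their classification and
geometry}, J. Reine Angew. Math. 794 (2023).

\bibitem[\v SV]{SV} \v S.~\v Spenko, M.~Van den Bergh, {\em Semi-orthogonal decompositions of GIT quotient
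stacks}, Selecta Math. 27 (2021).

\bibitem[Te]{Te} C.~Teleman, {\em The quantization conjecture revisited}, Ann. of Math. 152 (2000).

\bibitem[We]{We} J.~Weyman, {\em Cohomology of vector bundles and syzygies},
Cambridge Tracts in Math. 149 (2003).

\end{thebibliography}

\end{document}
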